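\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fst}{\mathfrak{st}}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\rk}{\mathbf k}
\newcommand{\rd}{\mathbf d}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ot}{\otimes}
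\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prpt}[thm]{Proposition}
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{cort}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{remt}[thm]{Remark}
\newtheorem{ext}[thm]{Example}
\numberwithin{equation}{section}

\title[EALA, level-rank duality, and equivariant sheaves]{Extended affine Lie algebras, level-rank duality, and equivariant sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine categories of integrable modules of nonzero level for the extended affine Lie algebras coordinated by irrational quantum tori $\C_Q$, in every nullity.
First, for an arbitrary associative algebra $B$, we identify the level $\ell$ modules of the Steinberg Lie algebra $\fst_\infty(B)$ with the $\GL_\ell$-equivariant quasi-coherent sheaves on the scheme of $\ell$-dimensional representations of $B$.
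Second, we describe by such sheaves all integrable restricted $\wh{\fsl_N}(\C_Q)$-modules with a locally finite action of the diagonal subalgebra.
In nullity $2$ they are the equivariant sheaves with nilpotent support on Levi subalgebras of $\fgl_\ell$.
Third, in nullity $2$ we compute the blocks and all Ext groups between irreducible modules.
Fourth, after adjoining the degree derivations, we determine the category of integrable modules with finite-dimensional weight spaces and nonzero central charge.
In nullity $2$ it consists of sheaves on $\mathrm{PGL}_\ell$, and it is semisimple only for $\ell=1$.
Fifth, we extend the branching laws of Chen, Li, Tan and Wang to all these modules of the core, as direct images of sheaves.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to describe whole categories of integrable modules, beyond their irreducible objects, for the extended affine Lie algebras coordinated by irrational quantum tori.
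Extended affine Lie algebras (EALAs) include the finite-dimensional simple Lie algebras in nullity $0$ and the affine Kac-Moody algebras in nullity $1$ (see \cite{AABGP}).
By \cite{BGK,ABFP,N}, the centerless core of an EALA is either a multiloop algebra or $\fsl_N(\C_Q)$ for an irrational quantum torus $\C_Q$.
We are concerned with the second class.

For an affine Kac-Moody algebra, integrable restricted modules are completely reducible (see \cite{DLM}), so a list of the irreducible ones describes the category.
In higher nullity complete reducibility fails, and most of the literature is about irreducible modules.
For the quantum $2$-torus $\C_q$, Gao \cite{G2} constructed fermionic modules, and irreducible integrable modules were studied by Eswara Rao \cite{ER} and by Chen and Tan \cite{CT}.
Chen, Li, Tan and Wang \cite{CLTW} proved that the integrable restricted $\wh{\fsl_N}(\C_q)$-modules of level $\ell$ are the equivariant quasi modules of the vertex algebra $L_{\wh{\fsl_\infty}}(\ell,0)$.
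They also showed that the irreducible $\N$-graded ones are multiplicity spaces $L(\eta_{\mu,\ba})$ for Levi subgroups of $\GL_\ell$ in a fermionic Fock space $\CF$.
Here $\ba\in(\C^\times)^\ell$, and $\mu$ is a dominant weight of the centralizer of $\diag(\ba)$.
The link with vertex algebras was extended in \cite{CTY}, and further dual pairs were found in \cite{CHT}.
These results leave open how the irreducible modules are glued together.

We show that level-rank duality answers this question once representations of Levi subgroups are replaced by equivariant sheaves.
Let $B$ be any associative algebra and let $\Rep_\ell(B)$ be the scheme of its $\ell$-dimensional representations.
As the first main result (Theorem \ref{thm:duality}), we prove that
\begin{equation}\label{eq:Phi}
\Phi(\CM)=(\CF\ot\CM)^{\GL_\ell}
\end{equation}
is an equivalence from the $\GL_\ell$-equivariant quasi-coherent sheaves on $\Rep_\ell(B)$ to the level $\ell$ modules of the Steinberg Lie algebra $\fst_\infty(B)$.
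No finiteness condition is imposed on $B$ or on the modules.

The second main result (Theorem \ref{thm:core}) concerns $\wh{\fsl_N}(\C_Q)$ in any nullity.
Let $\CO_\ell$ be the category of integrable restricted modules of level $\ell$ on which the diagonal subalgebra acts locally finitely.
It contains all integrable $\N$-graded modules of level $\ell$ with finite-dimensional homogeneous subspaces.
We identify $\CO_\ell$ with a category of equivariant sheaves on $\Rep_\ell(R)$, where $R\subset\C_Q$ is the quantum torus in one variable fewer.
In nullity $2$ the result reads
\begin{equation}\label{eq:introblocks}
\CO_\ell\ \simeq\ \bigoplus_{\ba}\QCoh^{H_\ba}_{\mathrm{nil}}(\fl_\ba).
\end{equation}
Here $\ba$ runs over unordered $\ell$-tuples in a set of representatives of $\C^\times/q^\Z$, the Levi subgroup $H_\ba$ is the centralizer of $\diag(\ba)$, and the summand consists of the equivariant sheaves on $\fl_\ba=\operatorname{Lie}H_\ba$ supported on the nilpotent cone.
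The modules $L(\eta_{\mu,\ba})$ correspond to the irreducible sheaves, which sit at the origin.
Writing $V_\mu$ for the irreducible $H_\ba$-module of highest weight $\mu$, we obtain
\[
\Ext^i_{\CO_\ell}\bigl(L(\eta_{\mu,\ba}),L(\eta_{\nu,\ba})\bigr)\cong
\Hom_{H_\ba}\bigl(\Lambda^i\fl_\ba\ot V_\mu,V_\nu\bigr)\qquad(i\ge0).
\]

As the third main result (Theorem \ref{thm:eala}), we adjoin the degree derivations and determine the category of integrable modules with finite-dimensional weight spaces and nonzero central charge.
No highest weight condition is assumed.
For the nullity $2$ EALA $\wt{\fsl_N}(\C_q)$, the answer is given by $\GL_\ell$-equivariant sheaves on $\mathrm{PGL}_\ell$, and complete reducibility holds exactly when $\ell=1$.

The proofs draw on several earlier ideas.
The case $B=\C$ of the first result is Frenkel's duality \cite{F} (see also \cite{W}), a limit of skew Howe duality \cite{H}.
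We recover the sheaf by moving one fermion to a distant empty site, in the spirit of the Schur functor and of Olshanski's centralizer construction \cite{O}.
For $B=\C[t^{\pm1}]$, a quantum relation between skew Howe duality and equivariant sheaves on the group appears in the work of Cautis and Kamnitzer \cite{CK}.
The passage from a quantum torus to infinite matrices is due to Kac and Radul \cite{KR} (see also \cite{BKLY}), who used it for quasifinite highest weight modules.
We carry it out for all modules in $\CO_\ell$.
We do not treat level zero, nor restricted modules of the core on which the diagonal subalgebra fails to act locally finitely.

In Section 2 we set up the Lie algebras and an approximation lemma.
Section 3 proves the duality for $\fst_\infty(B)$, and Section 4 applies it to $\CO_\ell$.
Section 5 computes blocks and extensions.
Section 6 treats modules with finite-dimensional weight spaces, and Section 7 treats branching.

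All algebras are over $\C$, associative algebras are unital, and modules for algebraic groups are rational, possibly of infinite dimension.

\section{Extended affine Lie algebras and infinite matrices}

In this section we define the category $\CO_\ell$ and show that the homogeneous components of $\wh{\fsl_N}(\C_Q)$ approximate arbitrary infinite matrices.

\subsection{The Lie algebra $\wh{\fsl_N}(\C_Q)$}
Fix $n\ge1$ and $N\ge2$.
The quantum torus $A=\C_Q$ is generated by $t_0^{\pm1},\dots,t_n^{\pm1}$, subject to $t_it_j=q_{ij}t_jt_i$, where $q_{ii}=q_{ij}q_{ji}=1$.
We assume that it is \emph{irrational}, that is, some $q_{ij}$ is not a root of unity.
Put $q_j=q_{j0}$.
For $n=1$ we write $q=q_1$ and $A=\C_q$.

Let $\fg=\wh{\fsl_N}(A)$ be the universal central extension of $\fsl_N(A)=[\fgl_N(A),\fgl_N(A)]$.
We use the following facts (see \cite{BGK}, and \cite{G1} for $N=2$).
The Lie algebra $\fg$ is graded by the direct sum of the root lattice of $\fsl_N$ and $\Z^{n+1}$.
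The kernel of $\fg\to\fsl_N(A)$ lies in the degrees $(0,\gamma)$ for which the monomial $t^\gamma$ is central in $A$.
The root vectors $E_{ij}a$ ($i\ne j$, $a\in A$) lift canonically to $\fg$ and generate it.
There are central elements $\rk_0,\dots,\rk_n$ such that
\begin{equation}\label{eq:coroot}
[E_{ij}t^\gamma,E_{ji}(t^\gamma)^{-1}]=[E_{ij},E_{ji}]+\textstyle\sum_m\gamma_m\rk_m\qquad(i\neq j).
\end{equation}

A $\fg$-module is \emph{integrable} if all $E_{ij}t^\gamma$ with $i\ne j$ act locally nilpotently.
It has \emph{level} $\ell$ if $\rk_0$ acts as $\ell$.
It is \emph{restricted} if, for all $i,j,\gamma$, each vector is killed by $E_{ij}t^\gamma t_0^m$ for $m\gg0$.

Let $R\subset A$ be the subalgebra generated by $t_1^{\pm1},\dots,t_n^{\pm1}$.
Let $\sigma$ be conjugation by $t_0$, so that $\sigma(t_j)=q_j^{-1}t_j$.
Denote by $\bR$ the algebra of diagonal $N\times N$ matrices over $R$, and set
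\[
\tau=E_{12}+\dots+E_{N-1,N}+E_{N1}t_0.
\]
Then $\tau^N=t_0$ and $\fgl_N(A)=\bigoplus_{p\in\Z}\bR\tau^p$, with $E_{ij}rt_0^m$ in degree $Nm+j-i$.
This gives the \emph{principal grading} $\fg=\bigoplus_p\fg_p$.
We call $\fg_0$ the \emph{diagonal subalgebra}.
For $n=1$ it is the subalgebra $\wh{\mathcal H}$ of \cite{CLTW}.

\begin{dfnt}
For a positive integer $\ell$, let $\CO_\ell$ be the category of integrable restricted $\fg$-modules of level $\ell$ on which $\fg_0$ acts locally finitely.
\end{dfnt}

\begin{lemt}\label{lem:irrational}
Suppose that some $q_{ij}$ with $i,j\ge1$ is not a root of unity.
Then $\fg$ acts trivially on every $\fg$-module on which $\fg_0$ acts locally finitely.
\end{lemt}

\begin{proof}
Taking determinants shows that $R$ has no nonzero finite-dimensional module.
The monomials $r\in R$ that are not central in $A$ generate $R$.
Each of them lies in $[A,A]$, so $E_{ii}r$ lifts to $\fg_0$, and it acts on $E_{ij}Rt_0^m$ ($j\ne i$) by left multiplication by $r$.
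Let $W$ be a finite-dimensional $\fg_0$-submodule.
Then $(E_{ij}Rt_0^m)W$ lies in the $\fg_0$-submodule generated by $(E_{ij}t_0^m)W$, so it is finite-dimensional.
The annihilator of $W$ in $E_{ij}Rt_0^m$ is thus given by a left ideal of finite codimension in $R$, which must be $R$.
\end{proof}

From now on we therefore assume that $q_{ij}^\kappa=1$ for all $i,j\ge1$, for some positive integer $\kappa$.
We take $\kappa=1$ if $R$ is commutative.
Some $q_j$ is then not a root of unity.
The algebra $R$ is a finite module over its central subalgebra $Z=\C[t_1^{\pm\kappa},\dots,t_n^{\pm\kappa}]$.
The automorphism $\sigma$ acts on the torus of maximal ideals of $Z$ as a translation of infinite order.

\emph{We fix a set $\Sigma$ of representatives for the $\sigma$-orbits of maximal ideals of $Z$.}
An ideal $I\subset Z$ is \emph{admissible} if it has finite codimension and all maximal ideals containing it belong to $\Sigma$.

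\subsection{Approximation of infinite matrices}
Let $\bZ\subset\bR$ consist of the diagonal matrices over $Z$.

\begin{lemt}\label{lem:Z}
For $p\ne0$, the projection to $\fsl_N(A)$ identifies $\fg_p$ with $\bR\tau^p$.
The image of $U(\fg_0)$ in $\End(\fg_p)$ contains the left multiplications by all elements of $\bZ$.
\end{lemt}

\begin{proof}
A central monomial of $A$ commutes with all $t_j^\kappa$, so it does not involve $t_0$.
Hence $\fg_p$ embeds in $\bR\tau^p$.

Call a monomial $r\in Z$ generic if its $\sigma$-eigenvalue is not a root of unity.
Such an $r$ is a nonzero multiple of $[t_0,rt_0^{-1}]$, so $D_r=\sum_i\C E_{ii}r$ lies in $\fsl_N(A)$.
For $z\in D_r$ and $a\in\bR\tau^p$ we have $[z,a]=(z-\tau^pz\tau^{-p})a$.
The $N$-th power of conjugation by $\tau^p$ acts on $D_r$ as a scalar different from $1$, so $z\mapsto z-\tau^pz\tau^{-p}$ is bijective on $D_r$.
Thus left multiplication by any element of $D_r$ is the adjoint action of an element of $D_r$.
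In particular $\bR\tau^p=r\bR\tau^p$ consists of commutators, which proves the first assertion.
Every monomial of $Z$ is a product of two generic ones, so the spaces $D_r$ generate $\bZ$.
This proves the second.
\end{proof}

For $\alpha=i+Nk$ with $1\le i\le N$, define $\pi_\alpha:\bR\to R$ by $\pi_\alpha(\diag(r_1,\dots,r_N))=\sigma^k(r_i)$.
Then $\pi_\alpha(\tau r\tau^{-1})=\pi_{\alpha+1}(r)$.
Consequently the formula
\[
(r\tau^p)_{\alpha\beta}=\delta_{\beta,\alpha+p}\,\pi_\alpha(r)\qquad(r\in\bR,\ \alpha,\beta\in\Z)
\]
defines an algebra homomorphism $a\mapsto(a_{\alpha\beta})$ from the $N\times N$ matrices over $A$ to the $\Z\times\Z$ matrices over $R$ with finitely many nonzero diagonals.

\begin{lemt}\label{lem:approx}
Let $p\ne0$.
For an admissible ideal $I$ and a finite set $F\subset\Z$, the map
\[
\fg_p\to(R/IR)^F,\qquad a\mapsto(a_{\alpha,\alpha+p})_{\alpha\in F},
\]
is surjective.
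Every $\bZ$-submodule of finite codimension in $\fg_p$ contains the kernel $\fg_p(I,F)$ of such a map.
\end{lemt}

\begin{proof}
Since $\sigma$ has no periodic points, every maximal ideal of $\bZ$ is the preimage of $\mathfrak m$ under $\pi_\alpha|_{\bZ}$ for exactly one pair $(\alpha,\mathfrak m)\in\Z\times\Sigma$.
So the preimages $I_\alpha\subset\bZ$ of $I$ are pairwise comaximal.
Also $\bR/I_\alpha\bR\cong R/IR$.
The Chinese remainder theorem gives surjectivity, with kernel $(\prod_{\alpha\in F}I_\alpha)\bR\tau^p$.
The annihilator of a finite-dimensional $\bZ$-module contains a product of maximal ideals, hence an ideal of the form $\prod_{\alpha\in F}I_\alpha$.
\end{proof}

\section{Fermionic Fock modules and $(\fst_\infty(B),\Rep_\ell(B))$-duality}

In this section $B$ is an arbitrary associative algebra.
We fix a positive integer $\ell$ and set $V=\C^\ell$ and $G=\GL(V)$.

\subsection{The Fock space}
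Consider the Clifford algebra with generators $\psi^i_\alpha,\bar\psi^i_\alpha$ ($\alpha\in\Z$, $1\le i\le\ell$), whose only nonzero anticommutators are $[\psi^i_\alpha,\bar\psi^i_\alpha]_+=1$.
Let $\CF$ be its irreducible module generated by a vector that is killed by $\psi^i_\alpha$ for $\alpha\le0$ and by $\bar\psi^i_\alpha$ for $\alpha>0$.
The group $G$ acts on $\CF$ fixing this vector, with the $\psi^i_\alpha$ transforming as $V$ and the $\bar\psi^i_\alpha$ as $V^*$.

The operators $e_{\alpha\beta}=\sum_i\psi^i_\alpha\bar\psi^i_\beta$ give a commuting action of the Lie algebra $\fgl_\infty$ of finitary matrices.
Its weights on $\CF$ are the \emph{$\ell$-sequences}.
These are the integer sequences $\lambda=(\lambda_\alpha)_{\alpha\in\Z}$ with
\[
0\le\lambda_\alpha\le\ell,\qquad\lambda_\alpha=\ell\ \text{ for }\alpha\ll0,\qquad\lambda_\alpha=0\ \text{ for }\alpha\gg0.
\]
An $\ell$-sequence is determined by the weight of $\fsl_\infty$ that it defines.

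For $s\in\Z\cup\{\infty\}$, let $\CF_s$ be the sum of the weight spaces with $\lambda_\alpha=0$ for all $\alpha>s$.
Let $\fsl_{\le s}\subset\fsl_\infty$ be the subalgebra on the indices $\alpha\le s$.
Skew Howe duality \cite{H} gives, in the direct limit (see \cite{F}),
\begin{equation}\label{eq:howe}
\CF_s=\bigoplus_{s\ge\mu_1\ge\dots\ge\mu_\ell}L_s(\mu)\ot V_\mu .
\end{equation}
Here $V_\mu$ is the irreducible $G$-module of highest weight $\mu\in\Z^\ell$.
The $L_s(\mu)$ are pairwise nonisomorphic irreducible $\fsl_{\le s}$-modules, with highest weights $\lambda_\alpha=\#\{i\mid\mu_i\ge\alpha\}$.
For a $G$-module $P$, let $P_s$ be the sum of its isotypic components of the types $V_\mu^*$ with $\mu_1\le s$.
By \eqref{eq:howe} and Schur's lemma,
\begin{equation}\label{eq:hom}
\Hom_{\fsl_{\le s}}\bigl((\CF_s\ot P)^G,(\CF_s\ot P')^G\bigr)=\Hom_G(P_s,P'_s).
\end{equation}

\begin{lemt}\label{lem:ss}
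A weight module $M$ for $\fsl_\infty$ whose weights are $\ell$-sequences is isomorphic to $(\CF\ot P)^G$ for some $G$-module $P$.
\end{lemt}

\begin{proof}
We have $e_{\alpha\beta}^{\ell+1}=0$ on $M$ for $\alpha\ne\beta$.
Let $v$ have a weight with $\lambda_\alpha=\ell$ for $\alpha<-s$ and $\lambda_\alpha=0$ for $\alpha>s$.
Then $v$ generates a finite-dimensional module for the subalgebra $\fsl_{[-s,s]}$, all of whose weights have the same property.
The highest weight vectors of this module are killed by every $e_{\alpha\beta}$ with $\alpha<\beta$, since the remaining ones would violate the bounds on weights.
Such a vector generates a finite-dimensional irreducible module for each $\fsl_{[-s',s']}$ with $s'\ge s$.
Hence it generates an irreducible $\fsl_\infty$-module, whose highest weight is a nonincreasing $\ell$-sequence.
So $M$ is a sum of modules $L_\infty(\mu)$.
\end{proof}

\subsection{The duality}
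The Steinberg Lie algebra $\fst_\infty(B)$ (see \cite{KL}) has generators $e_{\alpha\beta}(b)$, linear in $b\in B$, for distinct $\alpha,\beta\in\Z$.
The relations are
\begin{align}
[e_{\alpha\beta}(b),e_{\beta\gamma}(b')]&=e_{\alpha\gamma}(bb')&&(\alpha\ne\gamma),\label{eq:st1}\\
[e_{\alpha\beta}(b),e_{\gamma\delta}(b')]&=0&&(\beta\ne\gamma,\ \alpha\ne\delta).\label{eq:st2}
\end{align}
The elements $e_{\alpha\beta}=e_{\alpha\beta}(1)$ generate a copy of $\fsl_\infty$, and $e_{\alpha\beta}(b)$ has the same weight as $e_{\alpha\beta}$.
We say that an $\fst_\infty(B)$-module has \emph{level $\ell$} if it is a weight module for $\fsl_\infty$ whose weights are $\ell$-sequences.

Let $X=\Rep_\ell(B)$ be the affine $G$-scheme of algebra homomorphisms from $B$ to the $\ell\times\ell$ matrices.
Let $\QCoh^G(X)$ be the category of $G$-equivariant $\C[X]$-modules.
By the definition of $\C[X]$, an object of this category is a $G$-module $\CM$ together with an algebra homomorphism
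\[
\rho:B\to\End_G(V\ot\CM)
\]
whose matrix entries $\rho(b)_{ij}\in\End(\CM)$ all commute with one another.

For $x\in\End_G(V\ot\CM)$, put $\psi_\alpha x\bar\psi_\beta=\sum_{i,j}\psi^i_\alpha\bar\psi^j_\beta\ot x_{ij}$.
This operator on $\CF\ot\CM$ commutes with $G$.
As the entries of $\rho$ commute, the formula
\begin{equation}\label{eq:action}
e_{\alpha\beta}(b)=\psi_\alpha\rho(b)\bar\psi_\beta
\end{equation}
makes $\Phi(\CM)=(\CF\ot\CM)^G$ an $\fst_\infty(B)$-module of level $\ell$.
The main result of this section is that there are no others.

\begin{thm}\label{thm:duality}
The functor $\Phi$ is an equivalence from $\QCoh^G(\Rep_\ell(B))$ to the category of $\fst_\infty(B)$-modules of level $\ell$.
\end{thm}

\begin{proof}
Let $M$ be a module of level $\ell$.
By Lemma \ref{lem:ss} we may write $M=(\CF\ot\CM)^G$ as an $\fsl_\infty$-module, for some $G$-module $\CM$.
Let $s\in\Z$, and let $\gamma_1,\dots,\gamma_r>s$ be distinct.
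Denote by $M(s;\gamma_1,\dots,\gamma_r)$ the sum of the weight spaces with $\lambda_{\gamma_k}=1$ for all $k$ and $\lambda_\alpha=0$ for all other $\alpha>s$.
The map
\[
f\ot v_1\ot\dots\ot v_r\ot m\mapsto\psi_{\gamma_1}(v_1)\cdots\psi_{\gamma_r}(v_r)f\ot m,
\]
where $\psi_\gamma(v)=\sum_iv_i\psi^i_\gamma$, identifies
\begin{equation}\label{eq:far}
M(s;\gamma_1,\dots,\gamma_r)=(\CF_s\ot V^{\ot r}\ot\CM)^G
\end{equation}
as $\fsl_{\le s}$-modules.
We use repeatedly that $e_{\alpha\beta}(b)$ kills every weight vector with $\lambda_\beta=0$.

\emph{Step 1: construction of $\rho$.}
For distinct $\gamma,\delta>s$, the operator $e_{\delta\gamma}(b)$ maps $M(s;\gamma)$ to $M(s;\delta)$ and commutes with $\fsl_{\le s}$.
By \eqref{eq:hom} and \eqref{eq:far}, it is induced by a unique $G$-endomorphism $\rho_s^{\delta\gamma}(b)$ of $(V\ot\CM)_s$.
We have $\rho^{\delta\gamma}_s(1)=1$.
If $\varepsilon>s$ is a third index, then $e_{\varepsilon\delta}(b)$ kills $M(s;\gamma)$, so \eqref{eq:st1} gives
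\[
\rho_s^{\varepsilon\delta}(b)\,\rho_s^{\delta\gamma}(b')=\rho_s^{\varepsilon\gamma}(bb').
\]
Taking $b=1$ or $b'=1$ shows that $\rho_s^{\delta\gamma}$ is independent of both indices.
It is then an algebra homomorphism $\rho_s$.
Since $M(s;\gamma)\subset M(s';\gamma)$ for $s<s'<\gamma$, the $\rho_s$ are compatible.
They define an algebra homomorphism $\rho:B\to\End_G(V\ot\CM)$.

\emph{Step 2: formula \eqref{eq:action} holds on $M$.}
Let $\alpha\ne\beta$ and $w\in M$.
Choose $s\ge\alpha,\beta$ with $w\in(\CF_s\ot\CM)^G$, and choose distinct $\gamma,\delta>s$.
Both $e_{\delta\gamma}(b)$ and $e_{\alpha\delta}$ kill $w$.
Applying \eqref{eq:st1} twice, we get
\[
e_{\alpha\beta}(b)w=e_{\alpha\delta}\,e_{\delta\gamma}(b)\,e_{\gamma\beta}w .
\]
The same identity holds for the operators $\psi_\alpha\rho(b)\bar\psi_\beta$, because its proof involves only commutators with $\fsl_\infty$.
Now $e_{\gamma\beta}w$ lies in $M(s;\gamma)$, where $e_{\delta\gamma}(b)$ and $\psi_\delta\rho(b)\bar\psi_\gamma$ agree by construction.
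This proves \eqref{eq:action}.

\emph{Step 3: the entries of $\rho$ commute.}
Take distinct $\gamma_1,\gamma_2,\delta_1,\delta_2>s$ and identify $M(s;\gamma_1,\gamma_2)$ as in \eqref{eq:far}.
By Step 2, the operator $e_{\delta_1\gamma_1}(b)$ acts as $\rho(b)$ on the first and third factors of $V\ot V\ot\CM$.
Likewise $e_{\delta_2\gamma_2}(b')$ acts as $\rho(b')$ on the second and third factors.
These two operators commute by \eqref{eq:st2}.
Since $s$ is arbitrary, \eqref{eq:hom} shows that the two endomorphisms of $V\ot V\ot\CM$ commute.
This says that $[\rho(b)_{ij},\rho(b')_{kl}]=0$ for all $i,j,k,l$.

Thus $\CM\in\QCoh^G(X)$ and $M=\Phi(\CM)$.
Finally, by \eqref{eq:hom} an $\fsl_\infty$-homomorphism $\Phi(\CM)\to\Phi(\CM')$ is induced by a unique $G$-map $\CM\to\CM'$.
By Step 1 and \eqref{eq:action}, it commutes with all $e_{\alpha\beta}(b)$ if and only if this $G$-map intertwines the homomorphisms $\rho$.
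\end{proof}

\begin{remt}\label{rem:push}
Let $G'\subset G$ be a reductive subgroup, $Y$ an affine $G'$-scheme, and $f:Y\to X$ an equivariant morphism.
A sheaf $\CN\in\QCoh^{G'}(Y)$ induces a $G$-equivariant sheaf on $G\times^{G'}Y$.
We denote its direct image on $X$ by $f_*\CN=(\C[G]\ot\CN)^{G'}$.
Frobenius reciprocity gives
\[
\Phi(f_*\CN)=(\CF\ot\CN)^{G'},
\]
where the action on the right is given by \eqref{eq:action}, with $\rho$ pulled back to $Y$.
\end{remt}

\section{The category $\CO_\ell$ and equivariant sheaves}

In this section we take $B=R$ and $X=\Rep_\ell(R)$, and we describe $\CO_\ell$.
Let $\QCoh^G_\Sigma(X)$ be the full subcategory of sheaves in which every element is killed by the entries of $\rho(I)$ for some admissible ideal $I$.
Its coherent objects are the equivariant coherent sheaves on the closed subschemes $\Rep_\ell(R/IR)$.
Every object is a union of coherent ones.

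We grade $\CF$ by $\deg\psi^j_{i+Nk}=k=-\deg\bar\psi^j_{i+Nk}$ for $1\le i\le N$.
The homogeneous subspaces $\CF(m)$, $m\in\N$, are finite-dimensional.
Let $L_0$ be the grading operator.
The next statement is the construction of \cite{G2,CLTW}, carried out over the base $X$.

\begin{prpt}\label{prop:fock}
For $\CM\in\QCoh^G(X)$ there is a unique action of $\fg$ on $\Phi(\CM)$ with
\begin{equation}\label{eq:sum}
a=\sum_{\alpha\in\Z}e_{\alpha,\alpha+p}(a_{\alpha,\alpha+p})\qquad(a\in\fg_p,\ p\ne0).
\end{equation}
This module is integrable, restricted, of level $\ell$, and $\N$-graded by $L_0$.
The elements $\rk_1,\dots,\rk_n$ act as zero.
If $\CM$ is a coherent object of $\QCoh^G_\Sigma(X)$, then the homogeneous subspaces are finite-dimensional.
In particular $\Phi$ maps $\QCoh^G_\Sigma(X)$ to $\CO_\ell$.
\end{prpt}

\begin{proof}
For $a\in\fgl_N(A)$ put $\hat a=\sum_{\alpha,\beta}:\!\psi_\alpha\rho(a_{\alpha\beta})\bar\psi_\beta\!:$.
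Normal ordering changes only the terms with $\alpha=\beta\le0$, and the sum is finite on each vector.
Since $\C[X]$ is commutative, the usual computation gives
\[
[\hat a,\hat a']=\wh{[a,a']}+\sum_{\alpha\le0<\beta}\operatorname{tr}\rho\bigl(a_{\alpha\beta}a'_{\beta\alpha}-a'_{\alpha\beta}a_{\beta\alpha}\bigr).
\]
The last sum lies in $\C[X]^G$.
It vanishes if $a$ and $a'$ are homogeneous of nonzero total degree.
So a central extension of $\fsl_N(A)$ acts on $\Phi(\CM)$, and by universality so does $\fg$.
For $p\ne0$ we have $\fg_p=[\fg_0,\fg_p]$ by the proof of Lemma \ref{lem:Z}, which gives \eqref{eq:sum}.
The action is unique because the root vectors generate $\fg$.
The same formula and \eqref{eq:coroot} show that $\rk_0=[\tau,\tau^{-1}]$ acts as $\ell$ and that the other $\rk_j$ act as $0$.

The element $E_{ij}rt_0^m$ lowers the degree by $m$, so the module is restricted.
If $i\ne j$, then the terms of \eqref{eq:sum} for this element commute and are nilpotent, and almost all of them kill a given vector.
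So the module is integrable.

Let $\CM$ be coherent on $Y=\Rep_\ell(R/IR)$.
Then $(\CF(m)\ot\CM)^G$ is a finite module over the finitely generated algebra $\C[Y]^G$.
The maximal ideals of this algebra correspond to the semisimple $\ell$-dimensional modules of the finite-dimensional algebra $R/IR$, and there are finitely many of these.
So $(\CF(m)\ot\CM)^G$ is finite-dimensional.
It is preserved by $\fg_0$, which gives the last assertion.
\end{proof}

We now go in the other direction.

\begin{prpt}\label{prop:extend}
Let $M$ be an integrable $\fg$-module of level $\ell$ on which $\fg_0$ acts locally finitely.
There is a unique action of $\fst_\infty(R)$ on $M$ that satisfies \eqref{eq:sum} and the following condition.
\begin{itemize}
\item[$(*)$] For $v\in M$ and $p\ne0$, there are an admissible ideal $I$ and a finite set $F\subset\Z$ such that $e_{\alpha,\alpha+p}(r)v=0$ whenever $\alpha\notin F$ or $r\in IR$.
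\end{itemize}
Homomorphisms between such $\fg$-modules commute with $\fst_\infty(R)$.
As an $\fsl_\infty$-module, $M$ is an integrable weight module.
Its weights are given by integer sequences with $\lambda_\alpha=\ell$ for $\alpha\ll0$ and $\lambda_\alpha=0$ for $\alpha\gg0$.
\end{prpt}

\begin{proof}
Let $p\neq0$, and let $W$ be a finite-dimensional $\fg_0$-submodule containing $v$.
By Lemma \ref{lem:Z}, $\fg_p$ is a finitely generated $\fg_0$-module.
Hence so is $\fg_pW$, which is therefore finite-dimensional.
The annihilator of $W$ in $\fg_p$ then has finite codimension, and it is a $\bZ$-submodule by Lemma \ref{lem:Z}.
By Lemma \ref{lem:approx} it contains some $\fg_p(I,F)$.
Define
\[
e_{\alpha,\alpha+p}(r)v=av,
\]
where $a\in\fg_p$ is any element with $a_{\gamma,\gamma+p}\equiv\delta_{\alpha\gamma}r$ modulo $IR$ for all $\gamma\in F$.
Such an $a$ exists by Lemma \ref{lem:approx}, and we call it an approximation.
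Replacing $a$ by $E_{ii}a$, where $i\equiv\alpha$ modulo $N$, we may take it in $E_{ii}\bR\tau^p$.

The value $av$ does not depend on $a$, and it does not change when $I$ is shrunk or $F$ is enlarged.
So we obtain linear operators satisfying \eqref{eq:sum} and $(*)$.
These two conditions force the definition, which gives uniqueness.
The statement on homomorphisms follows by using one approximation for a vector and its image.

Consider $e_{\alpha\beta}(r)$ and $e_{\gamma\delta}(r')$, and suppose that the total degree $(\beta-\alpha)+(\delta-\gamma)$ is nonzero.
The bracket in $\fg$ of two approximations is then their matrix commutator.
As the ideals $IR$ are two-sided, this commutator approximates the commutator of the corresponding elementary matrices as closely as we wish.
Choose the approximations fine enough for the three vectors $v$, $e_{\alpha\beta}(r)v$ and $e_{\gamma\delta}(r')v$.
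This proves \eqref{eq:st1}, and it proves \eqref{eq:st2} in nonzero total degree.

If the total degree in \eqref{eq:st2} is zero, write $e_{\alpha\beta}(r)=[e_{\alpha\varepsilon}(r),e_{\varepsilon\beta}(1)]$ with $\varepsilon$ large.
Both factors commute with $e_{\gamma\delta}(r')$ by the case already proved.
So $\fst_\infty(R)$ acts on $M$.

The space $E_{ii}\bR\tau^{\pm1}$ is abelian and is spanned by locally nilpotent root vectors.
Let $a$ in this space be an approximation with $e_{\alpha,\alpha\pm1}v=av$.
The operators $a$ and $e_{\alpha,\alpha\pm1}$ commute, so $e_{\alpha,\alpha\pm1}^kv=a^kv=0$ for $k\gg0$.
Thus the Chevalley generators of $\fsl_\infty$ act locally nilpotently, and each $h_\alpha=[e_{\alpha,\alpha+1},e_{\alpha+1,\alpha}]$ is diagonalizable with integer eigenvalues.
By $(*)$, almost all $h_\alpha$ kill a given vector.
So $M$ is a weight module, and each weight is given by a unique sequence with $\lambda_\alpha=0$ for $\alpha\gg0$.
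Finally, \eqref{eq:sum} gives $\rk_0=[\tau,\tau^{-1}]=\sum_\alpha h_\alpha$, whence $\lambda_\alpha=\ell$ for $\alpha\ll0$.
\end{proof}

Let $\rd_0,\dots,\rd_n$ be the degree derivations of $\fg$, and let $\mathfrak h$ be the diagonal Cartan subalgebra of $\fsl_N\subset\fg$.

\begin{lemt}\label{lem:bound}
Let $M$ be as in Proposition \ref{prop:extend}.
Then $M$ is an $\fst_\infty(R)$-module of level $\ell$ in each of the following cases.
\begin{itemize}
\item[(a)] $M$ is restricted.
\item[(b)] The action extends to $\fg\rtimes\C\rd_0$, and $M$ is a weight module for $\mathfrak h\oplus\C\rd_0$ with finite-dimensional weight spaces.
\end{itemize}
\end{lemt}

\begin{proof}
Let $v\ne0$ have $\fsl_\infty$-weight $\lambda$.
We must show that $0\le\lambda_\alpha\le\ell$ for all $\alpha$.
By integrability, if $u=\lambda_\beta-\lambda_\alpha>0$, then $e_{\alpha\beta}^uv\ne0$.
The weight of this vector is $\lambda$ with the entries at $\alpha$ and $\beta$ interchanged.

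(a) For $i\ne j$ and $m\gg0$ we have $(E_{ij}t_0^m)v=0$.
The terms in \eqref{eq:sum} have distinct weights, so each of them kills $v$.
Hence $\lambda_\alpha\ge\lambda_\beta$ whenever $\beta-\alpha$ is large and not divisible by $N$.
Now let $\beta\to\infty$ or $\alpha\to-\infty$.

(b) The operator $e_{\alpha,\alpha+Nk}$ commutes with $\mathfrak h$ and has $\rd_0$-degree $k$, since this holds for its approximations in $E_{ii}\bR\tau^{Nk}$.
The $h_\alpha$ preserve the weight spaces of $\mathfrak h\oplus\C\rd_0$, so we may assume that $v$ lies in one of them.
Suppose that $\lambda_\alpha=-u$ or $\lambda_\alpha=\ell+u$ with $u>0$.
Fix $\gamma$ with $\lambda_\gamma=\ell$.
In the two cases respectively, consider
\[
e_{\gamma+Nuk,\gamma}^\ell\,e_{\alpha,\alpha+N\ell k}^u\,v
\qquad\text{and}\qquad
e_{\gamma+Nuk,\gamma}^\ell\,e_{\alpha-N\ell k,\alpha}^u\,v .
\]
For large $k$ these vectors are nonzero and have pairwise distinct $\fsl_\infty$-weights.
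They all have the same $(\mathfrak h\oplus\C\rd_0)$-weight as $v$.
This contradicts finite-dimensionality.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:core}
The functor $\Phi:\QCoh^G_\Sigma(\Rep_\ell(R))\to\CO_\ell$ is an equivalence.
Moreover, $\CO_\ell$ contains every integrable $\fg\rtimes\C\rd_0$-module of level $\ell$ that is a weight module for $\mathfrak h\oplus\C\rd_0$ with finite-dimensional weight spaces.
\end{thm}

\begin{proof}
For $\CM\in\QCoh^G_\Sigma(X)$, the action \eqref{eq:action} on $\Phi(\CM)$ satisfies $(*)$.
It is therefore the action of Proposition \ref{prop:extend}.
So a linear map $\Phi(\CM)\to\Phi(\CM')$ commutes with $\fg$ if and only if it commutes with $\fst_\infty(R)$.
By Theorem \ref{thm:duality}, $\Phi$ is fully faithful.

Now let $M$ be an object of $\CO_\ell$, or a module as in the second assertion.
In the latter case $\fg_0$ preserves the weight spaces, so it acts locally finitely.
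By Proposition \ref{prop:extend}, Lemma \ref{lem:bound} and Theorem \ref{thm:duality}, we have $M=\Phi(\CM)$ for some $\CM\in\QCoh^G(X)$.
By \eqref{eq:sum}, this is an equality of $\fg$-modules.

It remains to check the support of $\CM$.
Let $P\subset\CM$ be a finite-dimensional $G$-submodule, and choose $s$ with $(V\ot P)_s=V\ot P$.
The subspace $(\CF_s\ot V\ot P)^G$ of $M(s;s+1)$ is a finitely generated $\fsl_{\le s}$-module.
By $(*)$ there is an admissible ideal $I$ such that $e_{s+2,s+1}(I)$ kills its generators, and hence all of it.
Then $\rho(I)(V\ot P)=0$ by \eqref{eq:hom}.
Thus $\CM\in\QCoh^G_\Sigma(X)$.
\end{proof}

\begin{cort}\label{cor:graded}
The finitely generated modules in $\CO_\ell$ correspond to the coherent sheaves.
They are noetherian, and they admit an $\N$-grading with finite-dimensional homogeneous subspaces.
The $\Z$-gradings of the $\fg$-module $\Phi(\CM)$ by degree in $t_0$ correspond bijectively to the decompositions $\CM=\bigoplus_{m\in\Z}\CM^{(m)}$ in $\QCoh^G_\Sigma(X)$.
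\end{cort}

\begin{proof}
Finite generation is a property of the lattice of subobjects, so the first two assertions follow from Theorem \ref{thm:core} and Proposition \ref{prop:fock}.
If $\rd_0$ is a grading operator, then $\rd_0+L_0$ commutes with $\fg$.
It therefore comes from an endomorphism of $\CM$, and so it commutes with $L_0$.
Hence this endomorphism is diagonalizable with integer eigenvalues.
The converse is clear.
\end{proof}

\section{Blocks and extensions of equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules}

In this section $R$ is commutative, as is always the case in nullity $2$.
Then $\Sigma\subset(\C^\times)^n$.

For $\ba=(a_1,\dots,a_\ell)\in\Sigma^\ell$, let $\ba_j$ be the diagonal matrix formed by the $j$-th coordinates of $a_1,\dots,a_\ell$.
Let $H_\ba\subset G$ be the common centralizer of the $\ba_j$, and let $\fl_\ba$ be its Lie algebra.
Denote by $C_n(\fl_\ba)$ the scheme of commuting $n$-tuples $(x_1,\dots,x_n)$ in $\fl_\ba$.
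Let $\QCoh^{H_\ba}_{\mathrm{nil}}(C_n(\fl_\ba))$ be the category of equivariant sheaves supported set-theoretically on the tuples of nilpotent matrices.
For such a sheaf $\CN$, the formula $\rho(t_j)=\ba_j+x_j$ defines a $\fg$-module
\[
\Phi_\ba(\CN)=(\CF\ot\CN)^{H_\ba}.
\]

\begin{thm}\label{thm:blocks}
The functors $\Phi_\ba$ give an equivalence
\[
\bigoplus_{\ba\in\Sigma^\ell/S_\ell}\QCoh^{H_\ba}_{\mathrm{nil}}(C_n(\fl_\ba))\ \simeq\ \CO_\ell .
\]
\end{thm}

\begin{proof}
For a finite set $S\subset\Sigma$ and $m\ge1$, let $I$ be the intersection over $b\in S$ of the ideals $((t_1-b_1)^m,\dots,(t_n-b_n)^m)$.
Every admissible ideal contains one of this form.
The algebra $R/I$ is a product, indexed by $S$, of copies of $\C[u_1,\dots,u_n]/(u_1^m,\dots,u_n^m)$.

A representation of $R/I$ on a free module over a commutative ring is thus a decomposition into direct summands indexed by $S$, together with commuting nilpotent operators on each summand.
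The decompositions with the ranks prescribed by $\ba$ form the scheme $G/H_\ba$.
Hence
\[
\Rep_\ell(R/I)=\coprod_{\ba\in S^\ell/S_\ell}G\times^{H_\ba}\{x\in C_n(\fl_\ba)\mid x_1^m=\dots=x_n^m=0\}.
\]
Equivariant sheaves on $G\times^{H}Y$ are the same as $H$-equivariant sheaves on $Y$.
Now pass to the union over $S$ and $m$, and apply Theorem \ref{thm:core} and Remark \ref{rem:push}.
\end{proof}

For the rest of this section let $n=1$.
Then $C_1(\fl_\ba)=\fl_\ba$, and Theorem \ref{thm:blocks} is \eqref{eq:introblocks}.
By \cite[Theorem 3.15]{CLTW}, the objects of $\CO_\ell$ are the equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules on which $\fg_0$ acts locally finitely.

The support of a nonzero coherent object of $\QCoh^{H_\ba}_{\mathrm{nil}}(\fl_\ba)$ contains the origin.
So the irreducible objects are the irreducible $H_\ba$-modules placed at the origin.
We now write $V_\mu$ for the irreducible $H_\ba$-module of highest weight $\mu$.
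For $x=0$, the action of $\fg$ on $\CF$ is the module $\CF_N^{\ba}$ of \cite{CLTW}, so \cite[Theorem 6.5]{CLTW} gives
\[
\Phi_\ba(V_\mu^*)=L(\eta_{\mu,\ba}).
\]

\begin{thm}\label{thm:ext}
Let $n=1$ and $\ba\in\Sigma^\ell$.
\begin{itemize}
\item[(a)] For all $i\ge0$,
\[
\Ext^i_{\CO_\ell}\bigl(L(\eta_{\mu,\ba}),L(\eta_{\nu,\ba})\bigr)\cong\Hom_{H_\ba}(\Lambda^i\fl_\ba\ot V_\mu,V_\nu).
\]
All Ext groups between different summands of \eqref{eq:introblocks} vanish.
\item[(b)] The blocks of $\CO_\ell$ are indexed by pairs consisting of $\ba\in\Sigma^\ell/S_\ell$ and a character of the center of $H_\ba$.
\item[(c)] The category $\CO_\ell$ is closed under extensions in the category of all equivariant quasi $L_{\wh{\fsl_\infty}}(\ell,0)$-modules.
In particular, {\rm (a)} computes $\Ext^1$ in that category.
\end{itemize}
\end{thm}

\begin{proof}
Write $H=H_\ba$ and $\fl=\fl_\ba$.

(a) Let $J$ be the ideal of the nilpotent cone.
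If $\mathcal J$ is injective in $\QCoh^H(\fl)$, then so is its $J$-power torsion subsheaf.
Indeed, let $\mathcal A\subset\mathcal B$ be coherent.
By the Artin-Rees lemma, a map from $\mathcal A$ to this subsheaf kills $\mathcal A\cap J^m\mathcal B$ for some $m$, so it extends to $\mathcal B/J^m\mathcal B$.
It follows that Ext groups in $\QCoh^H_{\mathrm{nil}}(\fl)$ may be computed in $\QCoh^H(\fl)$.

In that category $V_\mu^*$ has the Koszul resolution by the projective objects $\C[\fl]\ot\Lambda^i\fl^*\ot V_\mu^*$.
The differentials vanish after applying $\Hom(-,V_\nu^*)$.
So the $i$-th Ext group is $\Hom_H(\Lambda^i\fl^*\ot V_\mu^*,V_\nu^*)$.
By complete reducibility it has the stated dimension.
The last assertion is clear from \eqref{eq:introblocks}.

(b) The center of $H$ acts trivially on $\fl$, so its characters split the category.
The module $\fl$ is faithful and self-dual for the adjoint group of $H$.
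Hence if $V_\mu$ and $V_\nu$ have the same central character, then $V_\nu$ occurs in $\fl^{\ot k}\ot V_\mu$ for some $k$.
By (a), the two irreducible modules are joined by a chain of nonsplit extensions.

(c) For $1\le i\le N$, let $\mathfrak a_i$ be the subalgebra generated by $E_{ii}\bR\tau$ and $\tau^{-1}E_{ii}\bR$.
It is isomorphic to $\wh{\fsl_2}$, so it is finitely generated.
It preserves $\lambda_\alpha+\lambda_{\alpha+1}$ for $\alpha\equiv i$ modulo $N$, and it preserves the remaining entries of $\lambda$.
Only finitely many $\ell$-sequences share these numbers.
So $\mathfrak a_i$ acts locally finitely on every object of $\CO_\ell$.

For a finitely generated Lie algebra, an extension of locally finite modules is locally finite.
Thus each $\mathfrak a_i$ acts locally finitely on an integrable restricted extension $M$ of two objects of $\CO_\ell$.
By \eqref{eq:coroot} and integrability, $\rk_1$ is diagonalizable on $M$, hence zero.
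Modulo $\rk_1$, the algebra $\fg_0$ is abelian and is spanned by the subspaces $\mathfrak a_i\cap\fg_0$.
So $M$ lies in $\CO_\ell$.
\end{proof}

\begin{ext}
If the $a_i$ are distinct, then each block over $\ba$ is the category of $\C[x_1,\dots,x_\ell]$-modules on which the $x_i$ act locally nilpotently.
In particular, the finitely generated indecomposable modules of level $1$ are classified by an irreducible module and the size of a Jordan block.

In general, Pieri's rule shows that $\dim\Ext^1(L(\eta_{\mu,\ba}),L(\eta_{\mu,\ba}))$ is the number of distinct pairs $(a_i,\mu_i)$.
For $\nu\ne\mu$, the group $\Ext^1(L(\eta_{\mu,\ba}),L(\eta_{\nu,\ba}))$ is one-dimensional if $\nu-\mu$ is a root of $H_\ba$, and is zero otherwise.
\end{ext}

\begin{remt}
The blocks do not depend on $N$ or $q$.
For $|q|\ne1$, the tuple $\ba$ defines a direct sum of $\ell$ line bundles of degree zero on the elliptic curve $\C^\times/q^\Z$ (cf.\ \cite{BG}).
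Its automorphism group is $H_\ba$, and its space of first-order deformations is $\fl_\ba$.
So the summands of \eqref{eq:introblocks} are sheaves on the local models of the moduli stack of semistable bundles.
\end{remt}

\section{Integrable modules with finite-dimensional weight spaces}

In this section we return to arbitrary nullity and consider
\[
\wt\fg=\fg\rtimes(\C\rd_0\oplus\dots\oplus\C\rd_n).
\]
For $n=1$ this is the EALA $\wt{\fsl_N}(\C_q)$.
Weights are taken with respect to the span of $\mathfrak h$, the $\rk_j$ and the $\rd_j$.

On an integrable weight module the $\rk_j$ have integer eigenvalues, by \eqref{eq:coroot}.
Replace $t_0,\dots,t_n$ by another system of monomial generators of $A$ if necessary.
Then any nonzero central charge takes the form
\[
(\rk_0,\rk_1,\dots,\rk_n)=(\ell,0,\dots,0),\qquad\ell>0 .
\]
After splitting the module and shifting the $\rd_j$ by scalars, we may also assume that the $\rd_j$ have integer eigenvalues.
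Let $\mathcal I_\ell$ be the category of integrable $\wt\fg$-modules with these two properties and with finite-dimensional weight spaces.

We first construct operators that commute with $\fg$.
For $1\le i\le N$ and a monomial $r\in R$, define on any integrable $\fg$-module
\[
w_i(r)=\exp(E_{ii}r\tau)\exp(-\tau^{-1}E_{ii}r^{-1})\exp(E_{ii}r\tau).
\]
Put $h=E_{11}-\frac1N\sum_iE_{ii}\in\mathfrak h$, so that $Nh$ has integer eigenvalues.
Fix $N$-th roots of the $q_j$, and set
\[
z_j=q_j^{\,h-\ell}\prod_{i=1}^Nw_i(t_j)w_i(1)^{-1}\qquad(1\le j\le n).
\]

\begin{lemt}\label{lem:z}
The operators $z_j$ commute with $\fg$ and with one another.
On a weight module of central charge $(\ell,0,\dots,0)$, the operator $z_j$ raises the $\rd_j$-degree by $\ell$ and preserves the other degrees.
\end{lemt}

\begin{proof}
View $w_i(t_j)w_i(1)^{-1}$ as a $\Z\times\Z$ matrix.
It is diagonal.
For each $\alpha=i+Nk$, it has the entries $r_\alpha$ and $r_\alpha^{-1}$ at $\alpha$ and $\alpha+1$, where $r_\alpha=q_j^{-k}t_j$.
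Its other entries are $1$.
The product over $i$ has the entry $r_\alpha r_{\alpha-1}^{-1}$ at $\alpha$.
This equals $q_j^{-1}$ for $\alpha\equiv1$ modulo $N$, and $1$ otherwise.

So conjugation by $z_j$ is given by an automorphism of $\fg$ that induces the identity on $\fsl_N(A)$.
As $\fg$ is perfect, this automorphism is the identity.
Hence $z_j$ commutes with $\fg$, and therefore with the other $z_{j'}$.

Let $h_i=[E_{ii}\tau,\tau^{-1}E_{ii}]$.
The operators $w_i(1)$ and $w_i(t_j)$ act on weights by reflections, and by \eqref{eq:coroot} the coroots are $h_i$ and $h_i+\rk_j$.
Therefore $w_i(t_j)w_i(1)^{-1}$ adds the eigenvalue of $h_i$ to the $\rd_j$-degree and changes nothing else.
Finally, $\sum_ih_i=\rk_0$.
\end{proof}

Suppose first that $R$ is as in Lemma \ref{lem:irrational}, and let $M\in\mathcal I_\ell$.
By Lemma \ref{lem:z}, the quotient $M/\sum_j(z_j-1)M$ has finite-dimensional weight spaces for $\mathfrak h\oplus\C\rd_0$, and it is nonzero if $M$ is.
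Lemma \ref{lem:irrational} then gives $M=0$.
So we may keep the assumptions of Section 2.

For $\CM\in\QCoh^G(X)$, write $\CM=\bigoplus_{c\in\Z}\CM_c$, where a scalar $\zeta\in G$ acts on $\CM_c$ as $\zeta^{-c}$.

\begin{lemt}\label{lem:det}
On $\Phi(\CM_c)$ we have $z_j=q_j^{-c/N}\det\rho(t_j)$.
\end{lemt}

\begin{proof}
The factor of $\CF$ attached to an index $\alpha$ is an exterior algebra on $V$.
The operator $w_i(t_j)w_i(1)^{-1}$ acts on the factors at $\alpha$ and $\alpha+1$, for $\alpha\equiv i$, by the exterior powers of $\rho(r_\alpha)$ and $\rho(r_\alpha)^{-1}$.
This action is trivial if $\lambda_\alpha$ and $\lambda_{\alpha+1}$ are both $0$ or both $\ell$.

Consider a vector of weight $\lambda$, and choose $s\ge1$ with $\lambda_\alpha=\ell$ for $\alpha\le\alpha_0=1-Ns$.
Only the pairs with $\alpha\ge\alpha_0$ contribute.
The factor at $\alpha_0$ gives $\det\rho(r_{\alpha_0})=q_j^{s\ell}\det\rho(t_j)$.
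The factor at $\alpha>\alpha_0$ gives $q_j^{-\lambda_\alpha}$ if $\alpha\equiv1$, and $1$ otherwise.

Let $c_i$ be the sum over $\alpha\equiv i$ of $\lambda_\alpha$ for $\alpha>0$ and of $\lambda_\alpha-\ell$ for $\alpha\le0$.
The total contribution is then $q_j^{\ell-c_1}\det\rho(t_j)$.
On $\Phi(\CM_c)$ we have $\sum_ic_i=c$, so $h$ acts as $c_1-c/N$.
\end{proof}

Let $\Gamma$ be the group of $n$-tuples of $\ell$-th roots of unity.
It acts on $A$, $\fg$ and $X$ by rescaling $t_1,\dots,t_n$.
On the maximal ideals of $Z$ it acts by translations of finite order, so we can and do choose $\Sigma$ to be $\Gamma$-stable.
For $c\in\Z$, let $X_c\subset X$ be the closed subscheme defined by
\[
\det\rho(t_j)=q_j^{c/N}\qquad(1\le j\le n).
\]
Let $\Coh^{G\times\Gamma}_\Sigma(X_c)_c$ be the category of $G\times\Gamma$-equivariant coherent sheaves $\CM$ on $X_c$ that lie in $\QCoh^G_\Sigma(X)$ and satisfy $\CM=\CM_c$.
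The following is the main result of this section.

\begin{thm}\label{thm:eala}
The category of finitely generated modules in $\mathcal I_\ell$ is equivalent to
\[
\bigoplus_{m,c\in\Z}\Coh^{G\times\Gamma}_\Sigma(X_c)_c .
\]
An object $\CM$ of the summand $(m,c)$ corresponds to the module $\bigoplus_{\gamma\in\Z^n}\Phi(\CM)_\gamma$.
Here $\Phi(\CM)_\gamma$ is the eigenspace of $\Gamma$ for the character $\gamma$ modulo $\ell$, and on it $\rd_0=m-L_0$ and $\rd_j=\gamma_j$.
The same construction gives all of $\mathcal I_\ell$ from the corresponding quasi-coherent sheaves for which the weight spaces are finite-dimensional.
\end{thm}

\begin{proof}
For $M\in\mathcal I_\ell$ put $\overline M=M/\sum_j(z_j-1)M$.
By Lemma \ref{lem:z}, $\overline M$ is an integrable $\fg\rtimes\C\rd_0$-module with a compatible $(\Z/\ell\Z)^n$-grading, and all $z_j$ act on it as $1$.
Each homogeneous component of $M$ for $\rd_1,\dots,\rd_n$ maps isomorphically onto a component of $\overline M$.
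So $\overline M$ has finite-dimensional weight spaces for $\mathfrak h\oplus\C\rd_0$.

Conversely, let $\overline M$ be a module with these properties and central charge $(\ell,0,\dots,0)$, on which $\rd_0$ has integer eigenvalues.
Then $\bigoplus_{\gamma\in\Z^n}\overline M_\gamma$ lies in $\mathcal I_\ell$.
On it, $z_j$ is the identity map from the summand $\gamma$ to the summand $\gamma+\ell\epsilon_j$, where $\epsilon_j$ is the $j$-th unit vector.
The two constructions are mutually inverse equivalences.

By Theorem \ref{thm:core}, $\overline M=\Phi(\CM)$ for some $\CM\in\QCoh^G_\Sigma(X)$, and $\Phi$ is fully faithful.
It remains to translate the extra structure.
By Corollary \ref{cor:graded}, the action of $\rd_0$ amounts to a decomposition of $\CM$ indexed by $m\in\Z$.
The $(\Z/\ell\Z)^n$-grading amounts to an action of $\Gamma$ on $\overline M$ compatible with its action on $\fg$.
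Twisting $\Phi(\CM)$ by an element of $\Gamma$ gives $\Phi$ of the twist of $\CM$, which again lies in $\QCoh^G_\Sigma(X)$.
So such an action is the same as a $\Gamma$-equivariant structure on $\CM$.
By Lemma \ref{lem:det}, the conditions $z_j=1$ say that each $\CM_c$ is a sheaf on $X_c$.

Finally, finitely generated objects correspond to coherent sheaves, and these give finite-dimensional weight spaces by Proposition \ref{prop:fock}.
\end{proof}

For $n=1$, the scheme $X_c$ is a coset of $\mathrm{SL}_\ell$ in $\GL_\ell$.
The group $\Gamma$ acts on it freely by scalars, with quotient $\mathrm{PGL}_\ell$.
So Theorem \ref{thm:eala} describes the modules of the EALA by sheaves on $\mathrm{PGL}_\ell$ that are equivariant for conjugation by $\GL_\ell$.

\begin{cort}
For $\wt{\fsl_N}(\C_q)$, every module in $\mathcal I_\ell$ is completely reducible if and only if $\ell=1$.
\end{cort}

\begin{proof}
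For $\ell=1$, each $X_c$ is a reduced point, so all the categories of sheaves are semisimple.

Let $\ell\ge2$.
Choose $\ba\in\Sigma^\ell$ with $a_1\cdots a_\ell\in q^\Z$, so that $\diag(\ba)\in X_c$ for some $c$.
Its $G\times\Gamma$-orbit is a proper closed subvariety of the smooth irreducible variety $X_c$.
Let $J$ be its ideal, so that $J\ne J^2$.
Let $P$ be an irreducible $G$-module on which scalars $\zeta$ act as $\zeta^{-c}$.
Then $J$ acts nilpotently but not trivially on $(\C[X_c]/J^2)\ot P$.
This object is therefore not semisimple.
\end{proof}

\section{Branching laws as direct images}

In this section $n=1$, so that $\Rep_\ell(R)=\GL_\ell$ with the conjugation action.
We write $\Phi_{N,\ell}^q$ for the functor of Proposition \ref{prop:fock}.
The three branching laws of \cite[Sections 7--9]{CLTW} concern irreducible modules.
We extend them to all of $\CO_\ell$, using the direct images of Remark \ref{rem:push}.
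Consider the group homomorphisms
\[
\GL_\ell\times\GL_{\ell'}\to\GL_{\ell+\ell'},\qquad\GL_\ell\to\GL_\ell\times\GL_\ell,\qquad\GL_\ell\to\GL_{M_0\ell},
\]
given by block sum and by the diagonal embeddings.
With respect to them, the following maps are equivariant:
\[
\mathsf s(g,g')=g\oplus g',\qquad\Delta(g)=(g,g),\qquad\mathsf f(g)=\bigoplus_{k=0}^{M_0-1}(q^{-k}g)^{M_1}.
\]
Here $M_0$ and $M_1$ are positive integers.

\begin{thm}
Let $\CM$ and $\CM'$ be equivariant quasi-coherent sheaves on $\GL_\ell$ and $\GL_{\ell'}$.
There are the following natural isomorphisms.
\begin{itemize}
\item[(a)] $\Phi^q_{N,\ell}(\CM)\ot\Phi^q_{N,\ell'}(\CM')\cong\Phi^q_{N,\ell+\ell'}\bigl(\mathsf s_*(\CM\boxtimes\CM')\bigr)$.
\item[(b)] If $N=N_1+N_2$ with $N_1,N_2\ge2$, then the restriction of $\Phi^q_{N,\ell}(\CM)$ to $\wh{\fsl_{N_1}}(\C_q)\oplus\wh{\fsl_{N_2}}(\C_q)$ is $(\CF\ot\CF\ot\Delta_*\CM)^{\GL_\ell\times\GL_\ell}$.
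\item[(c)] The restriction of $\Phi^q_{N,\ell}(\CM)$ to
\[
\wh{\fsl_N}(\C_q[t_0^{\pm M_0},t_1^{\pm M_1}])\cong\wh{\fsl_N}(\C_{q^{M_0M_1}})
\]
is $\Phi^{q^{M_0M_1}}_{N,M_0\ell}(\mathsf f_*\CM)$.
\end{itemize}
\end{thm}

\begin{proof}
In each case we relabel the fermions, as in \cite{CLTW}.
In (a), we split the superscripts $1,\dots,\ell+\ell'$ into two groups.
In (b), we split the indices $i+Nk$ according to whether $i\le N_1$.
In (c), the generator with index $i+N(M_0m+k)$ and superscript $j$, where $0\le k<M_0$, receives the index $i+Nm$ and the superscript $k\ell+j$.

Each relabeling preserves the set of annihilation operators, so it identifies the Fock spaces.
It intertwines the group actions through the homomorphisms above.
By \eqref{eq:action} and \eqref{eq:sum}, it also identifies the actions of the root vectors, once $\rho(t_1)$ is pulled back along $\mathsf s$, $\Delta$ or $\mathsf f$.
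The root vectors generate the Lie algebras in question.
The isomorphisms now follow from Frobenius reciprocity, as in Remark \ref{rem:push}.
\end{proof}

When $\CM$ and $\CM'$ are irreducible, their direct images are induced from representations of Levi subgroups.
Decomposing these induced representations gives the multiplicities found in \cite{CLTW}.

\end{document}
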